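\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Rp}{\mathbb{R}_{\ge 0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\rev}{\mathrm{Rev}}
\newcommand{\util}{\mathrm{Util}}

\title{Short Proofs for Online Combinatorial Optimization\\
with Graphical Dependencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov Random Field (MRF) describes a correlated input whose dependencies are
limited by one parameter, the maximum weighted degree $\Delta$. Gao,
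Gergatsouli, Patton, and Singla proved two general theorems that give online
algorithms for such inputs with competitive ratio linear in $\Delta$. One
reduces subadditive covering, given a single sample of the MRF, to the
$p$-sample model. The other gives posted prices for XOS auctions and hypergraph
matching.

\smallskip
We give short, self-contained proofs of both theorems. For covering, a
likelihood ratio and a rejection-sampling lemma replace a chain of three
reductions, and yield the same ratio $2\alpha(\frac12e^{-8\Delta})$. For
allocation, a single pricing rule replaces the separate core and tail
mechanisms, and serves both classes of valuations.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

An online algorithm must commit to a decision on each request before it sees the
next one. If the requests are independent draws from known distributions, then
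constant competitive ratios are possible for problems such as Steiner Tree
\cite{GGLS08} and combinatorial auctions \cite{FGL15,DFKL20}. If they may be
correlated arbitrarily, the worst-case lower bounds return. One would like
guarantees that weaken gradually as the correlations grow.

\paragraph{Markov Random Fields.}
Cai and Oikonomou \cite{CO21} approached this goal through MRFs of maximum
weighted degree $\Delta$. In such a distribution, information about the other
requests changes the law of any one request by a factor of at most
$e^{4\Delta}$. A direct use of this bound gives ratios exponential in $\Delta$.
Livanos, Patton, and Singla \cite{LPS24} obtained a linear ratio for selling one
item, and Gao, Gergatsouli, Patton, and Singla \cite{GGPS25} did so for large
classes of covering and allocation problems. The proofs in \cite{GGPS25} pass
through several auxiliary models and mechanisms, which suggests a question:
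\begin{quote}
Do the linear bounds follow directly from the $e^{4\Delta}$ conditioning bound?
\end{quote}
We show that they do, for both main theorems of \cite{GGPS25}. Throughout,
$O(\Delta)$ stands for $O(1+\Delta)$.

\subsection{Our Results and High-Level Techniques}

\paragraph{Minimization Problems.}
In the $p$-sample model the requests are adversarial, but each is shown in
advance with probability $p$. An algorithm is \emph{monotone} if its guarantee
survives when further requests are shown in advance.

\begin{theorem}[Informal Theorem~\ref{thm:min}; {\cite[Theorem 3.5]{GGPS25}}]
A monotone $\alpha(p)$-competitive $p$-sample algorithm for a subadditive
coverage problem yields a $2\alpha(\frac12e^{-8\Delta})$-competitive algorithm
for $\Delta$-MRF arrivals. One sample of the MRF suffices.
\end{theorem}

The original proof goes from the MRF to a Game of Googol, then to a
$(\frac12,p)$-sample model, and then to the $p$-sample model. We keep its idea of
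splitting the requests at random between two copies of the algorithm, but we
analyze a copy directly. Given the values that a copy sees, one likelihood ratio
shows that each of them came from the sample with probability at least $p$.

Our other change is to give each copy only an $e^{-4\Delta}$ fraction of its
sample. Its whole input can then be coupled to lie inside one draw from the MRF,
so its optimum is no larger in expectation than the real optimum. This also
sharpens the benchmark. The calculation in \cite[Lemma 3.9]{GGPS25} ends with the
optimum for the sample and the real requests together, whereas ours ends with
the optimum for the real requests alone.

\paragraph{Maximization Problems.}
Here buyers with MRF-distributed valuations arrive in sequence, and the objective
is their total value.

\begin{theorem}[Informal Theorem~\ref{thm:max}; {\cite[Theorem 4.1]{GGPS25}}]
Posted item prices are $O(\Delta)$-competitive for XOS buyers, and
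$O(k^2(\Delta+\log k))$-competitive for matching with hyperedges of size at
most $k$.
\end{theorem}

The original proof splits item values into a core and a tail. It builds one
mechanism for the tail and a core mechanism for each class of valuations, and
then mixes them. We use one rule: activate a sparse random set of powers of two,
and price each item at an active power near its expected contribution to the
optimum, or at a cap if there is none.

The analysis charges part of the optimum to revenue and the rest to utility. The
delicate point is that a buyer's share of the optimum depends on the earlier
buyers, and so is correlated with what has been sold. We handle this with
inequality~\eqref{eq:key}, which uses the conditioning bound once in each
direction. Only the last few lines distinguish XOS buyers from hyperedges.

\subsection{Further Related Work}

\paragraph{Algorithms with a sample.}
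The $p$-sample model and its variants appear in \cite{KPSSV19,CCFOT21,AFGS22}.
Hebbar, Kumar, Levin, Naor, and Panigrahi \cite{HKLNP26} recently gave new
algorithms with a sample for Set Cover and Facility Location, and applied the
reduction of \cite{GGPS25} as a black box. We know of no proof of either theorem
above other than the original. We do not revisit the problem-specific algorithms
or the lower bounds in \cite{GGPS25}.

\paragraph{Sources of the techniques.}
Revealing values before deciding which of them are samples is a familiar device
in single-sample prophet inequalities \cite{RWW20,CCES20}. Its use for MRFs, and
the domination of a product measure that follows, are due to \cite{GGPS25}. Our
coupling lemma is ordinary rejection sampling; see \cite{LSS97} for domination by
product measures. Prices based on expected contributions, the split into revenue
and utility, and the use of a resampled profile come from \cite{FGL15,DFKL20}.
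Random geometric thresholds were used for MRFs in \cite{LPS24}. Our pricing rule
is a streamlined form of the hypergraph core mechanism of \cite{GGPS25}, which
already switches price levels on at random and charges frequently sold items to
revenue.

\section{Preliminaries on Markov Random Fields}

Type spaces are discrete, and expected optima are assumed finite. For a list $z$
and a set of indices $A$, we write $z_A=(z_i)_{i\in A}$.

\begin{definition}[$\Delta$-MRF]
A distribution $\cD$ on $\Omega_1\times\dots\times\Omega_n$ is a
\emph{$\Delta$-MRF} if, for some hypergraph $H$ on $[n]$ and real-valued
potentials $\psi_i,\psi_h$,
\[
\cD(z)\propto\exp\Big(\sum_{i\in[n]}\psi_i(z_i)+\sum_{h\in H}\psi_h(z_h)\Big),
\qquad\text{and}\qquad
\Big|\sum_{h\ni i}\psi_h(z_h)\Big|\le\Delta\quad\text{for all $i$ and $z$.}
\]
\end{definition}

Set $K:=e^{4\Delta}$ for the rest of the paper. The next fact is the only
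property of MRFs that we use.

\begin{fact}[cf.\ \cite{CO21}]\label{fact:mrf}
Let $Y$ be drawn from a $\Delta$-MRF, let $y\in\Omega_i$, and let $A,B$ be
events of positive probability determined by the coordinates other than $i$. Then
\[
\Pr[Y_i=y\mid A]\le K\Pr[Y_i=y\mid B]
\qquad\text{and}\qquad
\Pr[A]/K\le\Pr[A\mid Y_i=y]\le K\Pr[A].
\]
\end{fact}

\begin{proof}
Given all other coordinates, the probability that $Y_i=y$ is proportional to
$e^{\psi_i(y)+\phi(y)}$ for some $\phi$ with $|\phi|\le\Delta$. It is therefore
within a factor $e^{2\Delta}$ of $e^{\psi_i(y)}/\sum_{y'}e^{\psi_i(y')}$, which
does not depend on the other coordinates. Averaging over $A$ and over $B$ gives
the first claim. For the second, compare $A$ with the sure event in both
directions and use Bayes' rule.
\end{proof}

\section{Minimization Problems with MRFs}

We recall the models in Section~\ref{sec:model}, give the reduction in
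Section~\ref{sec:reduction}, and prove its two lemmas in
Section~\ref{sec:minproof}.

\subsection{Model: Subadditive Coverage and Samples}\label{sec:model}

\begin{definition}[Subadditive coverage]
There is a set $E$ of elements with a monotone subadditive cost $c:2^E\to\Rp$.
Each set $D$ of demands has a family $\cF_D\subseteq2^E$ of feasible solutions,
subject to two rules:
\begin{itemize}
\item[(a)] if $F\in\cF_D$ and $F'\in\cF_{D'}$, then $F\cup F'\in\cF_{D\cup D'}$;
\item[(b)] if $D\subseteq D'$, then $\cF_{D'}\subseteq\cF_D$.
\end{itemize}
An online algorithm only adds elements, and keeps its solution feasible for the
demands that have arrived. It pays the cost of its final solution.
\end{definition}

Inputs are lists of demands, possibly with repetitions. We write $\opt(z)$ for
the least cost of a solution feasible for all entries of $z$. By (b), deleting
entries cannot increase $\opt$.

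\begin{definition}[$p$-sample model]
An adversary fixes a list $z=(z_i)_{i\in U}$, and each index joins a set $S'$
independently with probability $p$. The algorithm sees $z_{S'}$ in advance, and
must cover the other entries as they arrive in adversarial order. It is
\emph{$\alpha(p)$-competitive} if its expected cost is at most
$\alpha(p)\opt(z)$. It is \emph{monotone} if this bound still holds when an
adversary enlarges $S'$ to any set $S$ with $S'\subseteq S\subseteq U$.
\end{definition}

\begin{definition}[Single-sample MRF model]
Two lists $X,Y$ are drawn independently from an unknown $\Delta$-MRF. The
algorithm knows $\Delta$ and sees $X$ in advance. It must cover $Y_1,\dots,Y_n$
as they arrive.
\end{definition}

An algorithm that knows the MRF can draw $X$ itself, so this model also covers
known distributions.

\subsection{Main Result and Proof Overview}\label{sec:reduction}

\begin{theorem}\label{thm:min}
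Let $p=\frac12e^{-8\Delta}$. If a subadditive coverage problem has a monotone
$\alpha(p)$-competitive algorithm $\cA$ in the $p$-sample model, then it has an
algorithm in the single-sample MRF model with expected cost at most
$2\alpha(p)\,\E[\opt(Y)]$. In particular, $\alpha(p)=O(\log(1/p))$ gives ratio
$O(\Delta)$.
\end{theorem}

\paragraph{The reduction.}
\begin{enumerate}
\item Split $[n]$ into $R_1$ and $R_2$ by independent fair coins. Independently,
\emph{mark} each index with probability $1/K$. Let $S_h$ be the set of marked
indices outside $R_h$.
\item Start two copies of $\cA$, and give copy $h$ the sample $X_{S_h}$.
\item Pass each arrival $Y_i$ to the copy $h$ with $i\in R_h$. Buy whatever
either copy buys.
\end{enumerate}

The copies are symmetric, so we consider one and drop the subscript $h$. Let
$U=R\cup S$, and let $Z=(Z_i)_{i\in U}$ be the list that this copy sees:
$Z_i=X_i$ for $i\in S$, and $Z_i=Y_i$ for $i\in R$.

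\begin{lemma}\label{lem:cost}
The expected cost of the copy is at most $\alpha(p)\,\E[\opt(Z)]$.
\end{lemma}

\begin{lemma}\label{lem:benchmark}
$\E[\opt(Z)]\le\E[\opt(Y)]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
The union of the two solutions is always feasible by (a). By subadditivity, its
cost is at most the sum of their costs. Each of these has expectation at most
$\alpha(p)\,\E[\opt(Y)]$ by the two lemmas.
\end{proof}

\subsection{Proofs of the Two Lemmas}\label{sec:minproof}

Both proofs use rejection sampling in the following form.

\begin{lemma}\label{lem:thin}
Let $W$ and $\xi$ be discrete random sequences of the same finite length, where
entries of $\xi$ may be a blank symbol $\bot$. Suppose that
\[
\Pr[\xi_i=y\mid\xi_{<i}=a]\le\Pr[W_i=y\mid W_{<i}=b]
\]
for all $i$, all $y\ne\bot$, and all possible histories $a,b$. Then $W$ and $\xi$
can be coupled so that $\xi_i\in\{W_i,\bot\}$ for all $i$.
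\end{lemma}

\begin{proof}
Having generated $a$ and $b$, draw $W_i$ from its law given $b$. If the outcome
is $y$, set $\xi_i=y$ with probability equal to the left side divided by the
right side, and otherwise set $\xi_i=\bot$. Both sequences then have the required
conditional laws.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Fix a possible value $(u,z)$ of $(U,Z)$. Each index independently lies in $R$
with probability $1/2$ and in $S$ with probability $1/(2K)$. Since $X$ and $Y$
are independent and have the same law, for every $s\subseteq u$,
\[
\Pr[S=s\mid U=u,\,Z=z]\ \propto\
K^{-|s|}\,\Pr[Y_s=z_s]\,\Pr[Y_{u\setminus s}=z_{u\setminus s}].
\]
Take $i\in u\setminus s$ and put $r=u\setminus(s\cup\{i\})$. Adding $i$ to $s$
multiplies this expression by
\[
\frac1K\cdot\frac{\Pr[Y_i=z_i\mid Y_s=z_s]}{\Pr[Y_i=z_i\mid Y_r=z_r]}
\ \ge\ \frac1{K^2},
\]
by Fact~\ref{fact:mrf}. So, given $(U,Z)=(u,z)$ and the membership of all other
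indices, $i$ lies in $S$ with probability at least $1/(1+K^2)\ge p$. By
averaging, the same holds given only the membership of the earlier indices.

Apply Lemma~\ref{lem:thin} with $W$ the indicator sequence of $S$, and with each
$\xi_i$ independently equal to $1$ with probability $p$ and blank otherwise. It
shows that, given $(U,Z)=(u,z)$, the set $S$ is an enlargement of an independent
$p$-sample of $u$. By monotonicity, the conditional expected cost of the copy is
at most $\alpha(p)\opt(z)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:benchmark}]
Condition on $R$ and $Y_R$. For $i\notin R$, let $W_i=Y_i$, and let $\xi_i$ be
$X_i$ if $i$ is marked and blank otherwise. Given its own past, $\xi_i$ equals
$y$ with probability
\[
\frac1K\Pr[X_i=y\mid X_j\text{ for }j\in S,\ j<i].
\]
By Fact~\ref{fact:mrf}, this is at most $\Pr[Y_i=y\mid Y_R,\,W_{<i}]$, whatever
values are conditioned on. Lemma~\ref{lem:thin} therefore couples the conditional
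laws of $Z$ and $Y$ so that $Z$ is a sublist of $Y$. Under this coupling
$\opt(Z)\le\opt(Y)$, and taking expectations finishes the proof.
\end{proof}

\section{Online Matchings and Combinatorial Auctions}

There are $m$ items and $n$ buyers, whose valuations $V=(v_1,\dots,v_n)$ are
drawn from a known $\Delta$-MRF. The seller posts prices $p=(p_1,\dots,p_m)$ once
and for all. Buyers arrive in order, and buyer $i$ takes a subset $S$ of the
remaining items that maximizes $v_i(S)-\sum_{j\in S}p_j$, with ties broken by any
fixed rule. Let $\alg(p)$ be the expected welfare of this process, and let $\opt$
be the expected welfare of the best allocation in hindsight. We treat two
classes of valuations.
\begin{itemize}
\item \textbf{XOS:} $v_i(S)=\max_{a\in\cA_i}\sum_{j\in S}a_j$ for some
$\cA_i\subseteq\Rp^m$. In this case we set $k:=1$.
\item \textbf{Hypergraph matching:} $v_i(S)$ is $w_i\ge0$ if $e_i\subseteq S$ and
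is $0$ otherwise, where $|e_i|\le k$. Both $e_i$ and $w_i$ may depend on the
buyer's type.
\end{itemize}

\begin{theorem}\label{thm:max}
Let $N=\log_2(16k^2e^{8\Delta})$. For either class there are random prices $p$
with
\[
\E_p[\alg(p)]\ \ge\ \frac{\opt}{112\,k^2N}.
\]
The ratio is thus $O(\Delta)$ for XOS valuations and $O(k^2(\Delta+\log k))$ for
hypergraph matching.
\end{theorem}

For each profile $V$, fix an optimal allocation $(O_1,\dots,O_n)$ and cut it into
\emph{pieces} $(e,w)$, each consisting of a set of items and a weight. An XOS
buyer $i$ owns the pieces $(\{j\},a_j)$ for $j\in O_i$, where $a\in\cA_i$ attains
$v_i(O_i)$. In hypergraph matching, buyer $i$ owns the piece $(e_i,w_i)$ if
$e_i\subseteq O_i$. Discard pieces of weight zero. The pieces of a profile are
disjoint, have at most $k$ items each, and have total weight equal to the optimal
welfare. Hence the \emph{base prices}
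\[
b_j:=\E[\text{weight of the piece containing $j$, or $0$ if there is none}]
\]
satisfy $\sum_jb_j\le k\,\opt$.

\begin{definition}
For $w>0$, let $\theta(w)$ be the integer power of two in
$(\frac{w}{4k},\frac{w}{2k}]$. A pair $(e,w)$ is \emph{well priced} by $p$ if
\[
p_j=\min\{\theta(w),\,K^2b_j\}\qquad\text{for every }j\in e.
\]
Let $G(p)$ be the expected total weight of the well-priced pieces.
\end{definition}

We show that random prices make much of the optimum well priced, and that any
prices recover a good share of what they price well.

\begin{lemma}\label{lem:prices}
There are random prices $p$, independent of $V$, with
$\E_p[G(p)]\ge\opt/(8kN)$.
\end{lemma}

\begin{lemma}\label{lem:welfare}
Every price vector $p$ satisfies $G(p)\le14k\,\alg(p)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Average Lemma~\ref{lem:welfare} over the prices of Lemma~\ref{lem:prices}.
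\end{proof}

\subsection{Choosing the Prices}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
Give item $j$ the window $I_j=[b_j/(8k^2),\,K^2b_j]$, which contains at most $N$
powers of two. Activate each integer power of two independently with probability
$\delta=1/(2kN)$. Let $p_j$ be the least active power in $I_j$, or $K^2b_j$ if
there is none.

Call a piece $(e,w)$ \emph{light} if $w<b_j/(2k)$ for some $j\in e$. Since pieces
are disjoint, the light pieces of any profile weigh at most
$\sum_jb_j/(2k)\le\opt/2$. So the other pieces have expected weight at least
$\opt/2$.

Fix a piece $(e,w)$ that is not light. Then $\theta(w)>b_j/(8k^2)$ for all
$j\in e$. With probability at least $\delta(1-kN\delta)=1/(4kN)$, the power
$\theta(w)$ is active and no other power in $\bigcup_{j\in e}I_j$ is. In that
event, each $j\in e$ has price $\theta(w)$ if $\theta(w)\le K^2b_j$, and price
$K^2b_j$ otherwise. So the piece is well priced with probability at least
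$1/(4kN)$, and the lemma follows.
\end{proof}

\subsection{Bounding the Welfare}

\begin{proof}[Proof of Lemma~\ref{lem:welfare}]
Let $q_j$ be the probability that item $j$ is sold, and let $u_i\ge0$ be the
utility of buyer $i$. Then $\alg(p)=\rev+\util$, where $\rev=\sum_jp_jq_j$ and
$\util=\sum_i\E[u_i]$.

A well-priced pair $(e,w)$ has total price at most $k\theta(w)\le w/2$. Call an
item $j\in e$ \emph{regular} for this pair if $p_j=\theta(w)$, so that
$w<4kp_j$. Otherwise call it \emph{capped}, so that $p_j=K^2b_j$. Define the
\emph{risk} of the pair by
\[
\rho(e,w):=\sum_{j\in e\text{ regular}}q_j\ +\ K^2\sum_{j\in e\text{ capped}}q_j .
\]
The risk depends on the pair but not on the realized profile. A well-priced piece
is \emph{safe} if its risk is at most $1/2$ and none of its regular items is ever
sold. We charge the unsafe well-priced pieces to revenue and the safe ones to
utility.

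\paragraph{Charging to revenue.}
A piece with a sold regular item $j$ weighs at most $4kp_j$. Pieces are disjoint,
so such pieces have expected total weight at most $4k\,\rev$.

Pieces of risk above $1/2$ have expected total weight at most
$2\,\E[\sum w\,\rho(e,w)]$, where the sum is over well-priced pieces. Each item
$j$ lies in at most one piece. It therefore contributes at most $4kp_jq_j$ to
this expectation as a regular item. If it is ever capped, it contributes at most
$K^2b_jq_j=p_jq_j$ in that role. So these pieces have expected weight at most
$2(4k+1)\rev$.

\paragraph{Charging to utility.}
Let $R_i$ be the set of items left when buyer $i$ arrives. It is determined by
$v_1,\dots,v_{i-1}$. Take a well-priced pair $(e,w)$ of risk at most $1/2$. By the
union bound, $e\subseteq R_i$ with probability at least $1/2$, and some capped
item of $e$ is missing from $R_i$ with probability at most $1/(2K^2)$. The two
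sides of Fact~\ref{fact:mrf} now give, for every type $t$ of buyer $i$,
\begin{equation}\label{eq:key}
\Pr[\text{some capped item of $e$ is not in }R_i\mid v_i=t]
\ \le\ \frac1{2K}\ \le\ \Pr[e\subseteq R_i\mid v_i=t].
\end{equation}
We deduce that the safe pieces of buyer $i$ have expected weight at most
$6\,\E[u_i]$.

\medskip\noindent
\emph{Hypergraph matching.} Condition on a type $t$ of buyer $i$, with edge $e$
and weight $w$. We may assume that $(e,w)$ is well priced with risk at most
$1/2$, since otherwise the buyer owns no safe piece. If she owns one, all its
regular items are in $R_i$. Then either $e\subseteq R_i$ or a capped item is
missing. By \eqref{eq:key}, she owns a safe piece with conditional probability at
most $2\Pr[e\subseteq R_i\mid v_i=t]$. Whenever $e\subseteq R_i$ we have
$u_i\ge w/2$. Her safe piece therefore has expected weight at most $4\,\E[u_i]$.

\medskip\noindent
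\emph{XOS valuations.} Let $V'$ be any profile with $v'_i=v_i$. In the run on
$V$, buyer $i$ could buy the remaining items among the safe pieces that she owns
in $V'$. They are worth at least their total weight to her and cost at most half
of it, so
\begin{equation}\label{eq:xos}
u_i(V)\ \ge\ \frac12\sum_{\substack{(\{j\},w)\text{ safe and}\\
\text{owned by $i$ in }V'}}w\cdot\mathbf 1[\,j\in R_i(V)\,].
\end{equation}
First take $V'=V$. The item of a safe piece is never sold if it is regular, so
these pieces have expected weight at most $2\,\E[u_i]$. Next draw $V'$ from the
MRF conditioned on $v'_i=v_i$, independently of $V$ given $v_i$. Then $V'$ has
the same law as $V$. Given $V'$, inequality \eqref{eq:key} shows that the item of
each safe piece with a capped item lies in $R_i(V)$ with probability at least
$1/2$. By \eqref{eq:xos}, these pieces have expected weight at most
$4\,\E[u_i]$.

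\medskip
Summing over buyers and adding the charges to revenue, we obtain in both cases
\[
G(p)\ \le\ (12k+2)\,\rev+6\,\util\ \le\ 14k\,\alg(p).\qedhere
\]
\end{proof}

\end{document}
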